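\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\gl}{g_{\mathrm{loc}}}
\newcommand{\ud}{\underline{d}}
\def\spinc{\mathrm{Spin}^c}
\def\Wh{\operatorname{Wh}}
\def\lk{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Smooth genus in the topological concordance class of a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cha, Kim, Ruberman and Strle found links with Alexander polynomial one and unknotted components that are not smoothly concordant to any locally knotted Hopf link. We show that the same phenomenon occurs for every link $L$ with at least two components, and in every genus. For each $k\ge1$ there are infinitely many smooth concordance classes of links that are topologically concordant to $L$, have the same proper sublinks and Alexander module as $L$, and require genus exactly $k$ for a smooth cobordism to a locally knotted $L$. We also construct bi-Lipschitz lattices of every rank among links with the first two properties, and show that every knot with Alexander polynomial one is a fusion of a $2$-component link with Alexander polynomial one and unknotted components.
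\end{abstract}
\maketitle

\section{Introduction}

Smooth and topological concordance differ for knots, and therefore for links. It is harder to find differences that belong to a link as a whole and cannot be seen on its proper sublinks. The model case is the Hopf link $H$. By a theorem of J.~Davis~\cite{davis}, every $2$-component link with Alexander polynomial one is topologically concordant to $H$. Answering a question of Davis, Cha, Kim, Ruberman and Strle~\cite{ckrs} constructed infinitely many smooth concordance classes of such links that have unknotted components and are not smoothly concordant to $H$, even with knots tied in its components.

Davis and Ray~\cite{davis-ray} gave a second family of examples. Kim, Krcatovich and Park~\cite{kkp} found links in the topological class of $H$ that are not smoothly concordant to any link with Alexander polynomial one, and Shen~\cite{shen} studied shake concordance in that class. There are also results for a few other links. Ruberman and Strle~\cite[Theorem 5.3]{ruberman-strle} treated the $(2,2\ell)$ torus links, using examples with knotted components. For unlinks one can use iterated Bing doubles~\cite{clr,cha-kim}, and Park and Ray~\cite{park-ray} constructed topologically slice $2$-component links of arbitrarily large smooth slice genus that are not smoothly concordant to split links. In this paper we treat all links, keep every proper sublink fixed, and prescribe the genus by which smooth concordance fails.

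We need some terminology. Let $L=(L_1,\ldots,L_m)$ be a link. Write $\TT(L)$ for the set of links $L'$ such that
\begin{enumerate}
\item $L'$ is topologically concordant to $L$;
\item each proper sublink of $L'$ is isotopic to the corresponding sublink of $L$;
\item $L'$ has the same Alexander module as $L$, and hence the same multivariable Alexander polynomial.
\end{enumerate}
Here the Alexander module is the first homology of the universal abelian cover of the exterior. A \emph{cobordism} from $L$ to $L'$ is a disjoint union of smooth compact connected oriented surfaces $F_1,\ldots,F_m$ in $S^3\times I$, with $F_i$ joining $L_i$ to $L_i'$. Its genus is the sum of the genera of the $F_i$, and $g(L,L')$ denotes the least genus of a cobordism. As in~\cite{ckrs}, a \emph{locally knotted $L$} is a link $L\#S$ obtained by tying a knot $S_i$ in each $L_i$. We put
\[
\gl(L,L')=\min_S\, g(L\#S,L').
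\]
Thus $\gl(L,L')=0$ exactly when $L'$ is smoothly concordant to a locally knotted $L$.

\begin{thm}\label{T:main}
Let $L$ be any link with at least two components, and let $k\ge1$. Then $\TT(L)$ contains infinitely many links $L'$ with $\gl(L,L')=k$, none of which is smoothly concordant to a locally knotted copy of another.
\end{thm}

The case $L=H$, $k=1$ already implies the main results of~\cite{ckrs}. The hypothesis on the number of components is necessary, since $\gl$ vanishes for knots. When $L$ is an unlink, we obtain topologically slice Brunnian links, with any number of components, that are arbitrarily far from the unlink in the smooth category.

Concordance classes of links do not form a group, but there is a metric substitute for infinite rank. We write $|x|$ for the $\ell^1$ norm.

\begin{thm}\label{T:lattice}
Let $L$ be any link with at least two components, and let $r\ge1$. There are links $L^x\in\TT(L)$, for $x\in\Z^r$, and a constant $C$ such that for all $x$ and $y$
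\[
|x-y|\le \gl(L^x,L^y)\le C|x-y|.
\]
\end{thm}

Our genus bounds come from \emph{fusions}, the knots obtained from an $m$-component link by $m-1$ band moves. The main construction changes a fusion of $L$ by a connected summand without leaving $\TT(L)$. For general $L$ we realize in this way only sums of iterated Whitehead doubles and their cables. For the Hopf link we can realize every knot with Alexander polynomial one.

\begin{thm}\label{T:hopf}
Every knot with Alexander polynomial one is a fusion of a $2$-component link with Alexander polynomial one and unknotted components.
\end{thm}

Consequently any two knots $J$, $J'$ with Alexander polynomial one give rise to two links in $\TT(H)$ whose $\gl$-distance is at least $(g_4(J\#{-J'})-1)/2$.

Section~\ref{S:tools} sets up the topological tools, and Section~\ref{S:examples} gives the construction. Theorem~\ref{T:main} is proved in Section~\ref{S:infinite}, using the $\tau$ invariant and twisted correction terms. Theorems~\ref{T:lattice} and~\ref{T:hopf} are proved in Sections~\ref{S:lattice} and~\ref{S:hopf}.

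\section{Fusions, infection and moves on tangles}\label{S:tools}

Links are ordered and oriented, and $L$ always has $m\ge2$ components. Band moves respect orientations. Concordance means smooth concordance, and topological concordances are locally flat. For a knot $K$, we write $-K$ for its concordance inverse, $g_4(K)$ for its smooth slice genus, and $\Wh(K)$ for its untwisted positive Whitehead double.

\subsection*{Genus and local knotting}

Part (2) of the next lemma is a version with genus of the observation on local knotting in~\cite[Section 2]{ckrs}.

\begin{lemma}\label{L:genus}
\begin{enumerate}
\item $\gl$ is symmetric, satisfies the triangle inequality, and is at most $g$.
\item If $L_i$ is isotopic to $L_i'$ for each $i$, then $g(L,L')\le2\gl(L,L')$.
\item If $K$ and $K'$ are fusions of $L$ and $L'$, then $g_4(K\#{-K'})\le g(L,L')+m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
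Tying $S_i$ along an arc that joins the two ends of $F_i$ shows that $g(L\#S,L'\#S)\le g(L,L')$. Since $S_i\#{-S_i}$ is slice, (1) follows. For (2), let $F$ be a cobordism from $L\#S$ to $L'$. Then $F_i$ joins $L_i\#S_i$ to $L_i$, so $g_4(S_i)$ is at most the genus of $F_i$. Hence $g(L,L\#S)$ is at most the genus of $F$, and we compose the two cobordisms. For (3), add the $2(m-1)$ bands to a cobordism from $L$ to $L'$.
\end{proof}

We call $L$ and $L'$ \emph{adjacent} if, for some $i$, one band move joining $L_i$ to itself and one band move joining $L'_i$ to itself produce isotopic links. The isotopy must respect the labels of the components, the two new components both being labelled $i$. Adjacent links satisfy $g(L,L')\le1$.

\subsection*{Infection}

Let $\alpha$ be an oriented unknot disjoint from $L$, and let $Q$ be a knot. Replace a tubular neighborhood of $\alpha$ by the exterior of $Q$, interchanging meridians and preferred longitudes. The result is $S^3$, and $L$ becomes a link $L(\alpha,Q)$, the \emph{infection} of $L$ by $Q$ along $\alpha$. It is the satellite of $Q$ whose pattern is $L$ in the solid torus $V$ complementary to $\alpha$. We say that $\alpha$ is \emph{Brunnian for $L$} if, for each $i$, it bounds an embedded disk disjoint from $L-L_i$.

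The following two lemmas are standard.

\begin{lemma}\label{L:module}
Let $X$ be the exterior of $L$, and let $M$ be a compact connected $3$-manifold in its interior, with connected boundary, such that $H_1(M)\to H_1(X)$ is zero. Suppose that replacing $M$ by a manifold $M'$ with the same boundary turns $L$ into a link $L'$ in $S^3$. If $H_1(\partial M)$ maps onto $H_1(M)$ and $H_1(M')$ with the same kernel, then $L$ and $L'$ have the same Alexander module.
\end{lemma}

\begin{proof}
Let $X_0$ be the closure of $X-M$. By Mayer--Vietoris, the first homology groups of the two link exteriors are the same quotient of $H_1(X_0)$, and $H_1(\partial M)$ dies in this quotient. So the two universal abelian covers are obtained from one cover $\widetilde X_0$ by attaching copies of $M$ or of $M'$. In both cases the first homology is $H_1(\widetilde X_0)$ modulo the lifts of the common kernel.
\end{proof}

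\begin{lemma}\label{L:infection}
\begin{enumerate}
\item If $\alpha$ is Brunnian for $L$ and $Q$ is topologically slice, then $L(\alpha,Q)\in\TT(L)$.
\item If $\lk(\alpha,L_i)=0$ for all $i$, and $\alpha$ bounds an embedded disk meeting $L$ transversely in $2c$ points, then $g(L,L(\alpha,Q))\le c$ for every $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A topological concordance from $Q$ to the unknot has a neighborhood $V\times I$ by~\cite[Section 9.3]{fq}, and $L\times I\subset V\times I$ is a topological concordance from $L(\alpha,Q)$ to $L$. Infection does not change a sublink that misses a disk bounded by $\alpha$. Since $m\ge2$, all the linking numbers $\lk(\alpha,L_i)$ vanish, so Lemma~\ref{L:module} applies.

(2) Pair the intersection points so that paired points lie on the same component and have opposite signs, and join the pairs by disjoint arcs in the disk. Band moves along these arcs produce a link that misses the disk and so is unchanged by infection. Thus $c$ band moves take each of $L$ and $L(\alpha,Q)$ to the same link, and together they form a cobordism of genus $c$.
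\end{proof}

\subsection*{Moves on tangles}

A tangle of arcs in a ball $B$ is \emph{trivial} if its strands are simultaneously parallel into $\partial B$. Equivalently, it is homeomorphic to a set of vertical arcs in $D^2\times I$. Subtangles of a trivial tangle are trivial, and replacing strands by parallel copies preserves triviality. We write $\cong$ for isotopy rel $\partial B$.

A \emph{move} is a pair $(T,T')$ of trivial tangles in $B$ whose strands have the same pairs of endpoints. We identify corresponding strands. A \emph{switch} for the move is a nonempty set $G$ of strands such that $T-G\cong T'-G$, and a strand $u$ is called a switch if $\{u\}$ is one. When $T$ is framed, we frame $T'$ so that each strand, taken by itself, is isotopic as a framed arc to the corresponding strand of $T$. Framings of an arc rel endpoints are distinguished by a linking number, so every isotopy $T-G\cong T'-G$ then respects framings.

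These moves are variants of the Brunnian local moves of Taniyama and Yasuhara~\cite{ty}. The next lemma plays the role of leaf splitting in Habiro's clasper calculus~\cite{habiro}.

\begin{lemma}\label{L:split}
Let $G_0,\ldots,G_k$ be disjoint switches for $(T,T')$. Then $T$ and $T'$ are joined by a sequence of moves in $B$, each of which has, for every $i$, a strand of $G_i$ as a switch.
\end{lemma}

\begin{proof}
We induct on $\sum|G_i|$. Suppose that, say, $|G_0|\ge2$, and choose $u\in G_0$. In the complement of $T-u$, the strand $u$ of $T$ is parallel to an arc $u_0\subset\partial B$. For a tangle $X$ whose endpoints are among those of $T-u$, let $X^+$ be the union of $X$ and a copy of $u_0$ pushed slightly into $B$. This operation respects isotopy. It also preserves triviality, since the disks exhibiting the triviality of $X$ can be slid off $u_0$ over an end of $u_0$. If $u\notin G$, then $(T-G-u)^+\cong T-G$.

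Put $T''=(T'-u)^+$. For $i>0$ we have
\[
T''-G_i=(T'-G_i-u)^+\cong(T-G_i-u)^+\cong T-G_i\cong T'-G_i,
\]
so $G_i$ is a switch for both $(T,T'')$ and $(T'',T')$. The strand $u$ is a switch for $(T'',T')$. Finally,
\[
T''-(G_0-u)=(T'-G_0)^+\cong(T-G_0)^+\cong T-(G_0-u),
\]
so $G_0-u$ is a switch for $(T,T'')$. The induction hypothesis applies to both moves.
\end{proof}

\begin{lemma}\label{L:position}
Let a ball $B$ meet a link $\Lambda$ in a trivial tangle, and let $b$ be a union of disjoint bands attached to $\Lambda$. By an ambient isotopy preserving $\Lambda$, we can slide the strands of $B\cap\Lambda$ into any prescribed disjoint arcs of $\Lambda-b$ that lie on the same components and in the same cyclic order, and make $B$ disjoint from $b$.
\end{lemma}

\begin{proof}
An isotopy of $\Lambda$ within itself extends to $S^3$, which allows the sliding. Since the tangle is trivial, $B$ shrinks, preserving $\Lambda$, into any neighborhood of a star-shaped tree having one leg that ends on each strand. The legs meet $b$ in finitely many points, which we remove by pushing the legs across the free sides of the bands.
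\end{proof}

\section{Examples of large genus}\label{S:examples}

\subsection*{Whitehead doubles and moves}

Let $K\cup\alpha$ be a $2$-component link that meets a ball $B$ in a trivial tangle $T$, with exactly one strand $a$ belonging to $\alpha$. Replacing $T$ by $T'$ is a \emph{move of degree $k$} if $(T,T')$ is a move for which $a$ is a switch and $k$ different strands of $K$ are switches. Because $a$ is a switch, we may assume that $T-a=T'-a$, so that only $\alpha$ changes. We call the move \emph{clasped} if, for some strand $f$ of $K$, a band move in $B$ joining $f$ to itself can be made on each of $T$ and $T'$ with isotopic results. Sequences of moves on links are allowed to include isotopies.

The idea that Whitehead doubling raises the order to which a knot looks trivial goes back to Lin~\cite{lin}. We need it in the following form, in which satellites are formed in a thin neighborhood of $K$.

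\begin{lemma}\label{L:double}
Suppose that $K\cup\alpha$ and $K\cup\alpha'$ are related by moves of degree $k\ge1$.
\begin{enumerate}
\item For $p\ge1$, the links $K_{p,1}\cup\alpha$ and $K_{p,1}\cup\alpha'$ are related by moves of degree $k$, where $K_{p,1}$ is the $(p,1)$-cable.
\item $\Wh(K)\cup\alpha$ and $\Wh(K)\cup\alpha'$ are related by clasped moves of degree $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one move, with switches $a,u_1,\ldots,u_k$. Give $K$ its Seifert framing.

(1) Arrange that the cable meets $B$ in $p$ parallel copies of each strand of $K$. The copies of $u_i$ form a switch, and we apply Lemma~\ref{L:split}.

(2) First replace each strand of $K\cap B$ other than $u_1$ by two parallel copies. The resulting move has as disjoint switches $a$, $u_1$, and the pairs of copies of $u_2,\ldots,u_k$. By Lemma~\ref{L:split}, it is a composition of moves $(S,S')$ for which $a$, $u_1$ and $k-1$ further strands are switches.

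Now, in every tangle of this sequence, replace the framed strand $u_1$ by the Whitehead clasp inside its tubular neighborhood. The clasp consists of two hooked arcs $f$ and $f'$, where $f$ has both endpoints at one end of the tube and $f'$ has both endpoints at the other end. The new tangles are trivial, being boundary connected sums of a trivial tangle and the clasp, which is itself a trivial tangle. The first and last of them are the intersections of $B$ with $\Wh(K)\cup\alpha$ and $\Wh(K)\cup\alpha'$, when the clasp of $\Wh(K)$ is placed along $u_1$.

Consider the move obtained from $(S,S')$. The strand $a$ and the $k-1$ further strands are still switches. If $f$ is deleted, then $f'$ retracts along the tube to a small arc near $\partial B$. What remains is this arc together with $S-u_1$ or $S'-u_1$, and these are isotopic. So $f$ is a switch, and by symmetry so is $f'$. The move therefore has degree $k+1$. Finally, a band move across $f$ near its endpoints changes $f$ into a small arc near $\partial B$ and a circle hooked on $f'$. The circle retracts along the tube together with $f'$, and the same argument shows that the move is clasped.
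\end{proof}

\subsection*{Prescribing a fusion}

We transfer these moves from a knot to any link of which it is a fusion. The result is in the spirit of Kinoshita's theorem~\cite{kinoshita} that the constituent knots of a $\theta$-curve can be prescribed independently.

\begin{proposition}\label{P:fusion}
Let $K$ be the fusion of $L$ along a union of bands $b$, let $\Gamma=K\cup b$, and choose an arc $e_i\subset L_i-b$ for each $i$. Let $P$ be the iterated Whitehead pattern $\Wh^{m-1}$ or its $(p,1)$-cable. There are unknots $\alpha_0,\ldots,\alpha_n$ in $S^3-\Gamma$ with the following properties.
\begin{enumerate}
\item For all $i$ and $j$, the curve $\alpha_j$ bounds an embedded disk that meets $\Gamma$ only in $e_i$. In particular $\alpha_j$ is Brunnian for $L$.
\item For every knot $Q$, we have $L(\alpha_0,Q)=L$, and the fusion of $L(\alpha_n,Q)$ along $b$ is $K\#P(Q)$.
\item If $P=\Wh^{m-1}$, then $L(\alpha_j,Q)$ and $L(\alpha_{j+1},Q)$ are adjacent for all $j$ and $Q$.
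\end{enumerate}
\end{proposition}

\begin{proof}
The crossing change taking the $2$-component unlink to the Hopf link is a move of degree one. Apply Lemma~\ref{L:double}(2) $m-1$ times, and then Lemma~\ref{L:double}(1) if $P$ is a cable. We get a sequence of moves of degree $m$ from the unlink to $P\cup\alpha$, where $P$ lies in the standard solid torus with meridian $\alpha$. The moves are clasped if $P=\Wh^{m-1}$. The first component is unknotted throughout. Tying $K$ in it gives links $\Lambda_0,\ldots,\Lambda_n$, related by the same moves, whose first component is $K$. The link $\Lambda_0$ is split, and infection by $Q$ along the second component of $\Lambda_n$ gives $K\#P(Q)$.

We construct curves $\alpha_j\subset S^3-\Gamma$ that satisfy (1) and for which $K\cup\alpha_j$ is isotopic to $\Lambda_j$. Let $\alpha_0$ be a small circle far from $\Gamma$. Given $\alpha_j$, regard the next move as a move on $K\cup\alpha_j$ in a ball $B$. The bands $b$ are attached to $K$ along the sides that are not in $L$. By Lemma~\ref{L:position} we may assume that $B$ misses $b$, that the strands of $K\cap B$ lie in the interiors of the $e_i$, and that each $e_i$ contains one of the $m$ switches, say $u_i$. Perform the move, and call the new curve $\alpha_{j+1}$.

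Since $u_i$ is a switch, there is a diffeomorphism supported in $B$ that preserves $\Gamma-e_i$ and carries $\alpha_j$ to $\alpha_{j+1}$. It takes a disk for $\alpha_j$ as in (1) to such a disk for $\alpha_{j+1}$. As $L-L_i\subset\Gamma-e_i$, this proves (1).

The bands miss $\alpha_n$, so fusion along $b$ commutes with infection, which gives (2). If the move is clasped, its strand $f$ lies on some $L_i$. Then $L\cup\alpha_j$ and $L\cup\alpha_{j+1}$ become isotopic after one band move on each, joining $L_i$ to itself. Infecting along the last component gives (3).
\end{proof}

From now on, $D$ is the Whitehead double of the right-handed trefoil, and $J=\Wh^{m-1}(D)$. The knot $D$ is topologically slice by Freedman's theorem~\cite[Theorem 11.7B]{fq}. The invariant $\tau$ is an additive concordance invariant with $|\tau|\le g_4$~\cite{os-tau}, and Hedden~\cite{hedden} showed that $\tau(\Wh(Q))=1$ whenever $\tau(Q)>0$. Hence $\tau(J)=1$.

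\begin{corollary}\label{C:path}
For every $k$ there is a sequence $L=L^0,L^1,\ldots,L^s$ in $\TT(L)$ in which consecutive links are adjacent and $\gl(L,L^s)\ge k$.
\end{corollary}

\begin{proof}
Let $K$ be a fusion of $L$. Proposition~\ref{P:fusion}, with $P=\Wh^{m-1}$ and $Q=D$, and Lemma~\ref{L:infection}(1) give a sequence of adjacent links in $\TT(L)$ ending at a link with fusion $K\#J$. Note that $\TT(L')=\TT(L)$ for $L'\in\TT(L)$. So we can repeat the construction, and after $N$ rounds we reach a link $L^s$ with fusion $K\#NJ$. Lemma~\ref{L:genus} gives
\[
2\gl(L,L^s)\ge g(L,L^s)\ge g_4(NJ)-(m-1)\ge N-m+1.
\]
Take $N=2k+m-1$.
\end{proof}

\section{Infinitely many concordance classes}\label{S:infinite}

To get infinitely many classes at a fixed distance from $L$, we use a second infection. It moves a link by genus at most one, and it is detected by the double branched cover.

\subsection*{Test curves}

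Let $B_0=D^2\times I$, with vertical strands $u_i=\{z_i\}\times I$ for $1\le i\le m$.

\begin{lemma}\label{L:eta}
There is a curve $\eta$ in the interior of $B_0-\bigcup u_i$ with the following properties.
\begin{enumerate}
\item For each $i$, it bounds an embedded disk in $B_0$ that misses every $u_j$ with $j\ne i$.
\item After two crossing changes with $u_1$, of opposite signs, it bounds an embedded disk in $B_0$ that misses all the strands.
\item In the double cover of $B_0$ branched along the strands, $\eta$ lifts to two null-homologous curves with linking number $2^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_0$ be the boundary of a thin vertical rectangle that misses the strands, with vertical sides $a$ over $z\in D^2$ and $a'$ over $z'\in D^2$. The group $\pi_1(D^2-\{z_1,\ldots,z_m,z'\},z)$ is free on meridians $x_i$ of the $z_i$ and a small loop $y$ around $z'$. With $[x,v]=xvx^{-1}v^{-1}$, put
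\[
w=[x_1,[x_2,\ldots,[x_m,y]\cdots]],
\]
and obtain $\eta$ from $\eta_0$ by replacing $a$ with the graph of the loop $w$. A homotopy of loops gives an isotopy of graphs. Since $w$ becomes trivial when any $x_i$ is set equal to $1$, we have (1). Deleting the two letters $x_1^{\pm1}$ from $w$ amounts to two crossing changes of opposite signs, so we have (2).

Let $F$ be the free group on the $x_i$. The normal closure of $y$ is free on the elements $hyh^{-1}$ with $h\in F$, so its abelianization is $\Z[F]$. Write $w=\prod_s h_sy^{\epsilon_s}h_s^{-1}$ with $h_s\in F$ and $\epsilon_s=\pm1$. Passing to the abelianization gives
\begin{equation}\label{E:fox}
\sum_s\epsilon_sh_s=(x_1-1)(x_2-1)\cdots(x_m-1).
\end{equation}
Deleting the factors one at a time changes $\eta$ into $\eta_0$ by self-crossing changes, whose signs are the $\epsilon_s$ up to a common sign. In particular $\eta$ is null-homotopic in $B_0-\bigcup u_i$, so it has two null-homologous lifts.

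The $s$th crossing change lifts to two crossing changes of the same sign. These are between different lifts exactly when $h_s$ has odd length. The lifts of $\eta_0$ are unlinked, so the lifts of $\eta$ have linking number $\pm2\sum\epsilon_s$, summed over the $h_s$ of odd length. Evaluating \eqref{E:fox} with all $x_i=1$ and with all $x_i=-1$ shows that $\sum\epsilon_s=\pm2^{m-1}$. Reflecting the $I$ coordinate if necessary, we obtain (3).
\end{proof}

A \emph{test curve} for $L$ is the image of $\eta$ under an orientation-preserving embedding of $B_0$ in $S^3$ such that $L$ meets $B_0$ in the strands $u_i$, with $u_i\subset L_i$. Every link has a test curve, and test curves are Brunnian by Lemma~\ref{L:eta}(1).

\begin{lemma}\label{L:test}
Let $\eta$ be a test curve for $L$.
\begin{enumerate}
\item $g(L,L(\eta,Q))\le1$ for every knot $Q$.
\item If $L'$ is adjacent to $L$, there is a test curve $\eta'$ for $L'$ such that $L(\eta,Q)$ and $L'(\eta',Q)$ are adjacent for every $Q$.
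\end{enumerate}
\end{lemma}

\begin{proof}
(1) A crossing change between $L_1$ and $\eta$ is a band sum of $L_1$ with a meridian of $\eta$. By Lemma~\ref{L:eta}(2), two band moves on $L_1$ change $L$ into the union of two oppositely oriented meridians of $\eta$ and a link $L^\circ$, where $L^\circ\cup\eta$ is isotopic to the split union of $L$ and an unknot. Cap off the two meridians by an annulus running along $\eta$. This gives a genus one cobordism from $L$ to $L^\circ$ in $(S^3-\eta)\times I$, and hence one from $L(\eta,Q)$ to $L^\circ(\eta,Q)=L$.

(2) The link $L'$ is obtained from $L$ by a band move, an isotopy, and the inverse of a band move. Before each of the two band moves, use Lemma~\ref{L:position} to move $B_0$ off the band, and carry $B_0$ along with the isotopy. At the end $B_0$ contains a test curve $\eta'$ for $L'$. The band moves commute with infection inside $B_0$.
\end{proof}

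\subsection*{Correction terms}

The double branched cover of $L$ may have positive first Betti number, so we use the twisted correction term $\ud(Y,\mathfrak t)$ of Behrens and Golla~\cite{bg}, with coefficients in $\Z_2$. It is defined for any closed $3$-manifold with a torsion $\spinc$ structure, and it equals the usual $d$-invariant for rational homology spheres. It is additive under connected sum and invariant under $\spinc$ rational homology cobordism \cite[Proposition 3.7 and Corollary 4.2]{bg}. If $(Z,\mathfrak s)$ is a negative semidefinite cobordism from $(Y,\mathfrak t)$ to $(Y',\mathfrak t')$, with $\mathfrak t$ and $\mathfrak t'$ torsion and $H_1(Y;\Q)\to H_1(Z;\Q)$ injective, then \cite[Theorem 4.1]{bg}
\begin{equation}\label{E:bg}
c_1(\mathfrak s)^2+b_2^-(Z)\le4\ud(Y',\mathfrak t')-4\ud(Y,\mathfrak t)+2b_1(Y')-2b_1(Y).
\end{equation}

Let $D_n$ be the connected sum of $n\ge1$ copies of $D$. Up to an acyclic summand, its knot Floer complex is that of the torus knot $T_{2,2n+1}$ \cite[Proposition 6.1 and Theorem B.1]{hkl}. So $V_0(D_n)=\lceil n/2\rceil$ and $V_0(-D_n)=0$. The formula $d(S^3_{1/q}(Q))=-2V_0(Q)$ for $q>0$~\cite{ni-wu} then gives
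\begin{equation}\label{E:d}
d(S^3_1(D_n))=-2\lceil n/2\rceil,\qquad d(S^3_{-1/2}(D_n))=0.
\end{equation}
The cobordism in the next proof is of the kind used by Hedden and Pinz\'on-Caicedo~\cite{hpc} for satellite knots.

\begin{proposition}\label{P:infinite}
If $\eta$ is a test curve for $L$, then each concordance class contains $L(\eta,D_n)$ for only finitely many $n$.
\end{proposition}

\begin{proof}
Let $Y$ and $Y_n$ be the double covers of $S^3$ branched along $L$ and $L(\eta,D_n)$, and put $\ell=2^m\ge4$. Let $\eta^\pm\subset Y$ be the lifts of $\eta$, and let $\lambda^\pm$ be the corresponding lifts of its preferred longitude. These curves are null-homologous and $\lk(\eta^+,\eta^-)=\ell$. Lifting a Seifert surface for $\eta$ shows that $\lk(\eta^+\cup\eta^-,\lambda^\pm)=0$, so $\lk(\eta^\pm,\lambda^\pm)=-\ell$.

The manifold $Y_n$ is obtained by replacing neighborhoods of $\eta^\pm$ with two copies $E^\pm$ of the exterior of $D_n$, the meridian of $D_n$ being glued to $\lambda^\pm$. The replacement does not change homology, or linking numbers of null-homologous curves outside $E^\pm$. Let $\mu$ and $\lambda$ be the meridian and longitude of $D_n$. Form a cobordism $Z_n$ by attaching $2$-handles to $Y_n\times I$ along the curves $\mu+\lambda$ in $\partial E^+$ and $\mu-2\lambda$ in $\partial E^-$, with the framings given by these tori.

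Surgery along a curve in a separating torus, with the torus framing, yields the connected sum of the two sides, each Dehn filled along the curve. So the outgoing end of $Z_n$ is
\[
Y'\,\#\,S^3_1(D_n)\,\#\,S^3_{-1/2}(D_n),
\]
where $Y'$ is a Dehn filling of the exterior of $\eta^+\cup\eta^-$ in $Y$ that does not depend on $n$.

The attaching curves are null-homologous, so $H_1(Y_n)\to H_1(Z_n)$ is an isomorphism. The pushoff of $\mu+q\lambda$ into $E^\pm$ is homologous there to a meridian $\mu'$. Hence the torus framing of $\mu+q\lambda$ is $\lk(\mu,\mu')+q\lk(\lambda,\mu')=-\ell+q$. The linking matrix of the attaching curves is therefore
\[
A=\begin{pmatrix}1-\ell&\ell\\ \ell&-2-\ell\end{pmatrix},\qquad\det A=\ell-2>0.
\]
It is negative definite. Capping Seifert surfaces with the cores of the handles gives a splitting $H_2(Z_n)=H_2(Y_n)\oplus\Z^2$, in which the intersection form is $0\oplus A$.

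Let $\mathfrak t$ be any torsion $\spinc$ structure on $Y_n$. It extends to a structure $\mathfrak s$ on $Z_n$ for which the vector $v$ of values of $c_1(\mathfrak s)$ on the two capped surfaces has entries in $\{0,1\}$. Since $c_1(\mathfrak s)$ vanishes on the radical of the intersection form, it is torsion on the outgoing end. Also $c_1(\mathfrak s)^2=v^TA^{-1}v$ is bounded independently of $n$. There are finitely many torsion $\spinc$ structures on $Y'$, so \eqref{E:bg}, \eqref{E:d} and additivity give a constant $C$, independent of $n$ and $\mathfrak t$, with
\begin{equation}\label{E:bound}
\ud(Y_n,\mathfrak t)\le C-n.
\end{equation}

Now fix $n_0$, and suppose that $L(\eta,D_n)$ is concordant to $L(\eta,D_{n_0})$. The double cover of $S^3\times I$ branched along the concordance is a $\Z_2$-homology cobordism $W$ between $Y_n$ and $Y_{n_0}$. In particular it is a rational homology cobordism. It is spin, because $H^2(W;\Z_2)\to H^2(Y_n;\Z_2)$ is an isomorphism. Hence $\ud(Y_n,\mathfrak t)=\ud(Y_{n_0},\mathfrak t_0)$ for some torsion $\mathfrak t$ and $\mathfrak t_0$. The right side takes only finitely many values, so \eqref{E:bound} bounds $n$.
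\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Corollary~\ref{C:path}, there is a sequence of adjacent links $L=L^0,\ldots,L^s$ in $\TT(L)$ with $\gl(L,L^s)\ge k+1$. Choose a test curve $\eta^0$ for $L$. Lemma~\ref{L:test}(2) gives test curves $\eta^j$ for $L^j$ such that, for every $n$, consecutive links in the sequence
\[
L^{j,n}=L^j(\eta^j,D_n),\qquad 0\le j\le s,
\]
are adjacent. These links lie in $\TT(L)$ by Lemma~\ref{L:infection}(1).

By Lemma~\ref{L:test}(1), the integer $\gl(L,L^{j,n})$ is at most $1$ for $j=0$ and at least $k$ for $j=s$. It changes by at most one when $j$ increases by one. So for each $n$ it equals $k$ for some $j$, and one value of $j$ works for infinitely many $n$. By Proposition~\ref{P:infinite}, applied to $L^j$, the corresponding links $L^{j,n}$ represent infinitely many concordance classes. They all have the same components, so by Lemma~\ref{L:genus}(2) links in different classes have positive $\gl$-distance.
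\end{proof}

\section{Lattices of every rank}\label{S:lattice}

We use the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o~\cite{oss}. It is a homomorphism from the knot concordance group to the piecewise linear functions on $[0,2]$ that vanish at $0$ and $2$. The initial slope of $\Upsilon_Q$ is $-\tau(Q)$, and $|\Upsilon_Q(t)|\le t\,g_4(Q)$ for $0\le t\le1$. Independence of cables of Whitehead doubles was proved with $\Upsilon$ by Feller, Park and Ray~\cite{fpr}; we include a short proof of the version we need.

\begin{lemma}\label{L:upsilon}
For every $r$ there are cables $J_s=J_{p_s,1}$, for $1\le s\le r$, and $\epsilon>0$ such that $g_4(\#_s\,z_sJ_s)\ge\epsilon|z|$ for all $z\in\Z^r$.
\end{lemma}

\begin{proof}
Chen's cabling inequality~\cite{chen} gives
\[
\Upsilon_J(pt)-(p-1)t\le\Upsilon_{J_{p,1}}(t)\le\Upsilon_J(pt)\qquad(0\le t\le2/p).
\]
Since $\tau(J)=1$, the initial slope of $\Upsilon_{J_{p,1}}$ is at most $-p$, while its value at $2/p$ is greater than $-2$. So it has a singular point in $(0,2/p)$. Choose $2\le p_1<\cdots<p_r$ so that each $\Upsilon_{J_s}$ has a singular point in $(0,1)$ not shared by the earlier ones. These functions are linearly independent on $[0,1]$. Therefore $\sup_{0<t\le1}|\sum z_s\Upsilon_{J_s}(t)|/t$ is a norm on $\R^r$, and it bounds the slice genus from below.
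\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lattice}]
Since $\Z^r$ embeds isometrically in $\N^{2r}$, it is enough to construct $L^x$ for $x\in\N^r$, for every $r$. To be able to change the coordinates independently, we first put the construction of Proposition~\ref{P:fusion} inside a ball.

Choose bands $b_1,\ldots,b_{m-1}$, with $b_i$ joining $L_i$ to $L_{i+1}$, and let $K$ be the resulting fusion. It contains an arc $\gamma$ that starts on $L_1$, runs along one side of each band in turn, and ends on $L_m$. A regular neighborhood $N$ of $\gamma$ meets $K$ and the bands in a standard configuration: an unknotted arc, with half of each band attached along it. This configuration, which we call the \emph{model}, depends only on $m$. It contains one arc of each $L_i$.

Consider first the planar unlink, with planar bands. Its fusion contains two disjoint arcs $\gamma$ and $\gamma'$ of the above kind, and the complement of a thin open neighborhood of $\gamma'$ is a copy of the model. Apply Proposition~\ref{P:fusion} with all $e_i\subset\gamma$, taking for $P$ the $(p_s,1)$-cable of $\Wh^{m-1}$, with $p_s$ as in Lemma~\ref{L:upsilon}. The last curve and its $m$ disks miss $\gamma'$. So we obtain curves $\beta_1,\ldots,\beta_r$ in the model $N$ with two properties. Each $\beta_s$ is Brunnian by means of disks lying in $N$, and infection by $D$ along $\beta_s$ ties $J_s$ in the arc $K\cap N$.

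Let $N'$ be a smaller copy of the model in the interior of $N$, thin enough to miss all the $\beta_s$, and let $\phi\colon N\to N'$ be an identification of models. As $N'$ is a ball, each $\beta_s$ bounds an embedded disk in $N-N'$. Choose $c$ so that each of these disks meets the link in at most $2c$ points. The curves
\[
\beta_{s,j}=\phi^{\,rj+s}(\beta_s),\qquad1\le s\le r,\quad j\ge0,
\]
lie in different shells $\phi^i(N-N')$. So they bound disjoint disks, each meeting the link in at most $2c$ points.

Return to the given link $L$ and its model $N$. Define $L^x$ by infecting $L$ by $D$ along all $\beta_{s,j}$ with $j<x_s$. If we perform the infections from the outside in, each takes place in a copy of the model that is untouched by the earlier ones. Hence $L^x\in\TT(L)$, and $L^x$ has fusion $K\#(\#_s\,x_sJ_s)$. Increasing a coordinate of $x$ by one amounts to one more infection, to which Lemma~\ref{L:infection}(2) applies. Together with Lemmas~\ref{L:genus} and~\ref{L:upsilon}, this gives
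\[
\tfrac12\bigl(\epsilon|x-y|-(m-1)\bigr)\le\gl(L^x,L^y)\le c\,|x-y|.
\]
Finally, replace $L^x$ by $L^{Mx}$, where $M$ is an integer with $M\epsilon\ge m+1$.
\end{proof}

\section{Fusions of links with Alexander polynomial one}\label{S:hopf}

Let $(T,T')$ be a framed move in which at least three strands are switches. We refer to the strands, and to their tubular neighborhoods, as \emph{tubes}. Suppose that a knot $K$ meets the ball $B$ in two oppositely directed parallel copies of each tube of $T$. Replacing $T$ by $T'$, and carrying the contents of the tubes along, is a \emph{null move} on $K$. The doubled-delta move is a null move with three tubes. Naik and Stanford~\cite{ns} proved that every knot with Alexander polynomial one is obtained from the unknot by doubled-delta moves.

Each tube determines a pair of arcs of $K$. We call a null move \emph{separable} if it has two switches whose pairs are not interleaved on $K$.

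\begin{lemma}\label{L:separable}
Every doubled-delta move is a composition of separable null moves.
\end{lemma}

\begin{proof}
If the move is not separable, we can name its tubes $a,b,c$ so that their arcs occur on $K$ in the cyclic order $a_1,b_1,c_1,a_2,b_2,c_2$. Pull a finger of $K$ from a point between $b_1$ and $c_1$ all the way through the tube $a$. This does not change the knot type before or after the move, and it adds two oppositely directed arcs to $a$.

Divide $a$ into two parallel tubes $a'\supset a_1$ and $a''\supset a_2$, each containing the new arc of the opposite direction. Then the pairs of $a'$ and $c$ are not interleaved, and neither are those of $a''$ and $b$. The move now has disjoint switches $\{a',a''\}$, $\{b\}$ and $\{c\}$. By Lemma~\ref{L:split} it is a composition of moves that have either $a',b,c$ or $a'',b,c$ as switches, and these are separable.
\end{proof}

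\begin{proof}[Proof of Theorem~\ref{T:hopf}]
The unknot is a fusion of the Hopf link. By the theorem of Naik and Stanford and Lemma~\ref{L:separable}, it suffices to prove the following. If $K$ is the fusion of a $2$-component link $L$ along a band $b$, and $K'$ is obtained from $K$ by a separable null move, then $K'$ is a fusion of a link $L'$ with the same components and Alexander module as $L$.

By Lemma~\ref{L:position} and separability, we may assume that the ball $B$ of the move misses $b$, that one switch contains only arcs of $L_1$, and that another contains only arcs of $L_2$. The meridian of a tube whose two arcs lie on the same component is null-homologous in the exterior of $L$. The meridian of any other tube has linking numbers $\pm(1,-1)$ with $(L_1,L_2)$.

A tube of this second kind is parallel into $\partial B$ in the complement of the other tubes. So we can isotope $b$, keeping $K$ fixed, until it runs once through that tube, in whichever direction we choose. This isotopes $L$, and adds to the tube an arc of $L_1$ and an oppositely directed arc of $L_2$. Choosing the directions suitably, we make the meridians of all tubes null-homologous.

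Now perform the move on $L\cup b$. We get a link $L'$ and a band along which its fusion is $K'$. Deleting either component of $L$ empties a switch, so $L_i'$ is isotopic to $L_i$ for $i=1,2$.

Let $M$ and $M'$ be the exteriors in $B$ of the tubes of $T$ and $T'$. Their first homology groups are freely generated by the meridians of the tubes, so $H_1(M)$ maps to zero in the homology of the exterior of $L$. The map $H_1(\partial M)\to H_1(M)$ is determined by linking numbers, and thus by the framed subtangles of $T$ with at most two strands. These are isotopic to the corresponding subtangles of $T'$, since each omits one of the three switches. So $H_1(\partial M)$ maps onto $H_1(M)$ and $H_1(M')$ with the same kernel, and Lemma~\ref{L:module} completes the proof.
\end{proof}

The links just constructed are topologically concordant to $H$ by Davis' theorem. That theorem has no counterpart for a general link, and we do not know whether, for every link $L$ with fusion $K$ and every knot $Q$ with Alexander polynomial one, some link in $\TT(L)$ has a fusion concordant to $K\#Q$.

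\end{document}
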